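\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sb}{\overline{\mathcal S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\p}{\partial}

\title{A short proof of the density theorem\\ for thin film billiard reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reflect a ray in a hypersurface $\gamma$, and then undo the reflection using a
nearby hypersurface. A.~Glutsyuk proved that products of these maps approximate,
in the $C^\infty$-topology, every Hamiltonian map between domains of rays
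transversal to $\gamma$. The main difficulty is to show that the functions
$f(x)\sqrt{1-|w|^2}$ generate a dense Lie algebra on the unit ball bundle of
$\gamma$. We deduce this in about a page from the Leibniz rule and the Weierstrass
approximation theorem. One argument covers all dimensions, closed convex
hypersurfaces and germs, and Euclidean and Riemannian ambient spaces.
\end{abstract}

\tableofcontents

\section{Main results: approximation of Hamiltonian maps by thin film reflections}

A system of mirrors transforms light rays symplectically. Plakhov, Tabachnikov
and Treschev \cite{ptt} asked which symplectic maps arise in this way. Perline
\cite{per} considered two infinitely close mirrors, a \emph{thin film}, and found
the Hamiltonian of the resulting vector field. Glutsyuk \cite{gl} proved that
these fields generate a dense subalgebra of the Hamiltonian fields, and deduced
that every Hamiltonian map is a limit of products of thin film maps.

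We give a new proof of Glutsyuk's density theorems, which are stated in
Subsections 1.1--1.3. His proof first determines the generated Lie algebra, case
by case. Ours works directly with its closure, by means of the identity
\begin{equation}\label{key}
\{F,fG\}-\{fF,G\}=\{FG,f\}.
\end{equation}
This holds for any three functions: by the Leibniz rule, both sides equal
$G\{F,f\}+F\{G,f\}$.

Density of the Lie algebra is proved in Section 2. Section 3 contains the
standard passage from vector fields to maps. Section 4 is a complement, not needed
for density, in which \eqref{key} is used to recover the Lie algebra itself.
Earlier work is discussed in Subsection 1.4. No result of \cite{gl} or \cite{per}
is assumed.

\subsection{Density theorems: global, local and Riemannian cases}

All objects are $C^\infty$-smooth. Convergence means uniform convergence with all
derivatives on compact sets. Let $\gamma$ be a hypersurface, with unit normal
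$\nu$, in $\R^{n+1}$ or in a Riemannian manifold of dimension $n+1$, $n\ge1$.
A \emph{ray} is an oriented line or geodesic. We treat two cases together.

\emph{Global case.} The hypersurface $\gamma$ is closed and strictly convex, and
it bounds a topological ball $\Omega$ with exterior normal $\nu$. In the
Riemannian setting we consider geodesics of a small neighborhood of
$\overline\Omega$. As in \cite[Subsection 1.5]{gl}, those meeting $\Omega$ are
assumed to cross it in one segment, transversal to $\gamma$ at both ends. The
\emph{phase cylinder} $\Pi$ is the set of rays meeting $\Omega$. A ray is
reflected at its exit point.

\emph{Local case.} The hypersurface $\gamma$ represents an arbitrary germ, and
$\Pi$ is any domain of rays that cross $\gamma$ once, transversally, towards the
side of $\nu$.

Denote the reflection in $\gamma$ by $\T_\gamma$. For $f\in C^\infty(\gamma)$ put
\[
\gamma_{\eps,f}=\{\exp_x(\eps f(x)\nu(x)) : x\in\gamma\},
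\]
\[
\Delta_{\eps,f}=\T_{\gamma_{\eps,f}}^{-1}\circ\T_\gamma,\qquad
v_f=\frac{d}{d\eps}\Big|_{\eps=0}\Delta_{\eps,f}.
\]
In Euclidean space $\exp_x\xi=x+\xi$. By transversality and the implicit function
theorem, $\Delta_{\eps,f}(L)$ is defined and smooth for $(\eps,L)$ in a
neighborhood of $\{0\}\times\Pi$, and $\Delta_{0,f}=\Id$.

We state the density results for $f\in C_c^\infty(\gamma)$, that is, with compact
support. They then hold a fortiori when all smooth $f$ are allowed.

\begin{theorem}\label{fields}
The fields $v_f$, $f\in C_c^\infty(\gamma)$, generate a dense subalgebra of the
Lie algebra of Hamiltonian vector fields on $\Pi$.
\end{theorem}

\begin{definition}
A \emph{local map} of a manifold is a smooth map from an open subset into the
manifold. Local maps are composed on their natural domains. We write
$\varphi_N\to\varphi$ if, on each compact subset of the domain of $\varphi$, the
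maps $\varphi_N$ are defined for large $N$ and converge to $\varphi$ with all
derivatives.

A local map $\varphi:V\to\Pi$ is \emph{$\Pi$-Hamiltonian} if there is a smooth
family of symplectomorphisms $\varphi_t:V\to V_t\subset\Pi$, $t\in[0,1]$, with
$\varphi_0=\Id$ and $\varphi_1=\varphi$, whose velocity field at each time $t$ is
Hamiltonian on $V_t$.
\end{definition}

Fix an arbitrary function $\delta:C^\infty(\gamma)\to(0,\infty)$. Let $\mathcal S$
be the set of finite compositions of the maps
\[
\Delta_{\eps,f},\qquad f\in C_c^\infty(\gamma),\quad 0\le\eps\le\delta(f).
\]
Inverses of these maps are not used. Let $\Sb$ be the set of limits of sequences
in $\mathcal S$.

\begin{theorem}\label{maps}
For every choice of $\delta$, all $\Pi$-Hamiltonian maps belong to $\Sb$.
\end{theorem}

\begin{corollary}\label{close}
Let $k\in\mathbb N$ and $\eta>0$. Every $\Pi$-Hamiltonian map is a limit of
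compositions of reflections and inverse reflections in hypersurfaces that are
$\eta$-close to $\gamma$ in the $C^k$-topology.
\end{corollary}

These statements contain Theorems 1.1, 1.5, 1.8, 1.9, 1.24 and Corollary 1.7 of
\cite{gl}. Theorem \ref{fields} is proved in Subsection 2.3, and the other two in
Subsection 3.2.

\subsection{Case of curves: symplectic fields and maps}

The next statement contains Theorems 1.10 and 1.11 of \cite{gl}. It is proved in
Subsection 3.3.

\begin{theorem}\label{curves}
Let $n=1$. Then Theorem \ref{maps} and Corollary \ref{close} hold for all
symplectomorphisms between simply connected domains in $\Pi$. If $\Pi$ is simply
connected, the algebra of Theorem \ref{fields} is dense in the Lie algebra of
symplectic vector fields.
\end{theorem}

\subsection{The thin film Hamiltonians and their Lie algebra}

For any Riemannian manifold $\gamma$ set
\[
T_{<1}\gamma=\{(x,w)\in T\gamma:|w|<1\},\qquad \rho=\sqrt{1-|w|^2}.
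\]
This bundle carries the Liouville form $\alpha=\langle w,dx\rangle$ and the
symplectic form $\omega=d\alpha$. In local coordinates $x_j$, with momenta
$p_j=\langle w,\p/\p x_j\rangle$, we have $\alpha=\sum p_j\,dx_j$ and
\[
\{F,G\}=\sum_j\Big(\frac{\p F}{\p p_j}\frac{\p G}{\p x_j}
-\frac{\p F}{\p x_j}\frac{\p G}{\p p_j}\Big).
\]
We define $X_H$ by $i_{X_H}\omega=-dH$, so that $[X_F,X_G]=X_{\{F,G\}}$.

A ray in $\Pi$ reaches its reflection point $x$ with unit velocity $w+\rho\nu$,
where $w\in T_x\gamma$. The pair $(x,w)$ identifies $\Pi$ with an open subset of
$T_{<1}\gamma$, and the canonical symplectic form on rays with $\omega$; see
\cite{tab}.

\begin{proposition}[Perline's formula]\label{perline}
For every $f\in C^\infty(\gamma)$ one has $v_f=X_{2f\rho}$ on $\Pi$.
\end{proposition}

The Euclidean case is due to Perline \cite{per} and the Riemannian case to
Glutsyuk \cite{gl}, whose sign convention for Hamiltonians is opposite to ours.
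We check the formula directly in Subsection 2.3. It reduces Theorem \ref{fields}
to the following statement, which contains \cite[Theorem 1.16]{gl}.

\begin{theorem}\label{poisson}
Let $\gamma$ be any Riemannian manifold of dimension $n\ge1$. Under the Poisson
bracket, the functions $f(x)\rho$, $f\in C_c^\infty(\gamma)$, generate a dense
Lie subalgebra of $C^\infty(T_{<1}\gamma)$.
\end{theorem}

\subsection{Historical remarks}

The only earlier proof of Theorem \ref{poisson} known to us occupies Sections 2
and 3 of \cite{gl}. It computes the algebra separately for an interval, for a
circle and for $n\ge2$. The circle requires Fourier series and an additional
approximation argument, because the algebra is smaller there. For $n\ge2$ the
cubic terms are obtained from the kernel of a tensor operator, by averaging over
rotations and induction on the dimension. These distinctions disappear below
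because the closure contains the functions of $x$ alone, although the algebra does
not. Brackets with such functions differentiate along the fibers.

Several of our tools have precedents. Subtracting two brackets that differ by the
position of a multiplier, in order to find a module inside a Lie algebra, is the
device behind the compatible pairs of Kaliman and Kutzschebauch \cite{kk}.
Identity \eqref{key} is a Poisson form of it. Huang and Kutzschebauch \cite{hk}
use modules over functions on the base, and brackets with fiberwise linear
functions, to prove density on holomorphic cotangent bundles. Berger and Turaev
\cite{bt} prove density of the group generated by shears. In \cite{hk} and
\cite{bt} the functions on the base are among the generators. Producing Hermite
functions by brackets is familiar in control theory; see, for example, \cite{bp}.

We claim no new idea in Section 3. It follows the classical product formula scheme
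used in \cite[Section 4]{gl}, arranged around one discretization lemma as in
\cite{bt}. Subsection 3.3 condenses an argument that \cite{gl} attributes to
F.~Schlenk, based on Moser's method \cite{mos}.

\section{The closure of the Lie algebra. Proof of Theorems \ref{poisson}
and \ref{fields}}

We use the Weierstrass theorem in the following form: polynomials are dense in
$C^\infty(U)$ for every open set $U\subset\R^d$.

\subsection{A lemma on functions in the ball}

Let $\B=\{w\in\R^n:|w|<1\}$ and $\p_i=\p/\p w_i$.

\begin{lemma}\label{ball}
Let $E\subset C^\infty(\B)$ be a closed linear subspace that contains
$\rho=\sqrt{1-|w|^2}$ and satisfies
\begin{equation}\label{rule}
F,G\in E\ \Longrightarrow\ \p_i(FG)\in E\quad\text{for all } i.
\end{equation}
Then $E=C^\infty(\B)$.
\end{lemma}

\begin{proof}
First, $w_i=-\frac12\p_i(\rho\cdot\rho)\in E$. Hence, if $\rho^s\in E$, then $E$
contains
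\[
\sum_i\p_i(w_i\rho^s)=(n+s)\rho^s-s\rho^{s-2},
\]
and so $\rho^{s-2}\in E$ provided that $s\ne0$. Starting from $s=1$, we get
$\rho,\rho^{-1},\rho^{-3},\ldots\in E$. Thus $\rho\,Q(\rho^{-2})\in E$ for every
polynomial $Q$. Since $E$ is closed, the same holds for every
$Q\in C^\infty(0,\infty)$. The choices $Q(t)=\sqrt t$ and
$Q(t)=\sqrt t\,e^{1/t-1}$ give
\[
1\in E,\qquad e^{-|w|^2}\in E.
\]
Taking $G=1$ in \eqref{rule}, we see that $E$ is stable under each $\p_i$. For
every multi-index $m$,
\[
\p^m e^{-|w|^2}=\big((-2w)^m+\text{terms of lower degree}\big)\,e^{-|w|^2}.
\]
By induction on the degree, $E$ contains $Pe^{-|w|^2}$ for every polynomial $P$.
These functions are dense in $C^\infty(\B)$.
\end{proof}

\subsection{Reduction to the ball. Proof of Theorem \ref{poisson}}

Let $\mathfrak A$ be the closure of the generated algebra. It is a Lie algebra,
since the bracket is continuous. Take a chart $U\subset\gamma$ with coordinates
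$x_j$, and an orthonormal frame $e_1,\dots,e_n$ over $U$. The coordinates
$w_i=\langle w,e_i\rangle$ identify $T_{<1}U$ with $U\times\B$, and
\begin{equation}\label{frame}
\p_i=\sum_j c_{ij}(x)\frac{\p}{\p p_j},\qquad
c_{ij}=\langle e_i,\p/\p x_j\rangle .
\end{equation}
Put
\[
E=\{F\in C^\infty(\B):\ a(x)F(w)\in\mathfrak A
\text{ for all } a\in C_c^\infty(U)\},
\]
where the products are extended by zero outside $T_{<1}U$. This is a closed
linear subspace containing $\rho$.

Let us verify \eqref{rule}. Take $F,G\in E$ and $a\in C_c^\infty(U)$, and choose
$b\in C_c^\infty(U)$ with $ab=a$. Identity \eqref{key} gives
\[
a\,\frac{\p(FG)}{\p p_j}=\{aF\cdot bG,\,x_j\}
=\{aF,\,x_jbG\}-\{x_jaF,\,bG\}\in\mathfrak A .
\]
Replace $a$ by $ac_{ij}$ and sum over $j$. By \eqref{frame} we obtain
$a\,\p_i(FG)\in\mathfrak A$, as required.

Lemma \ref{ball} now gives $E=C^\infty(\B)$. In particular, $\mathfrak A$ contains
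$a(x)P(x,w)$ for every $a\in C_c^\infty(U)$ and every polynomial $P$. By the
Weierstrass theorem on $U\times\B$, it contains $aH$ for every
$H\in C^\infty(T_{<1}\gamma)$. Finally, take a locally finite partition of unity
$(a_k)$ on $\gamma$, each $a_k$ having compact support in a chart. The partial
sums of $H=\sum_k a_kH$ lie in $\mathfrak A$ and converge to $H$. Hence
$H\in\mathfrak A$. \qed

\subsection{The fields $v_f$. Proof of Proposition \ref{perline}
and Theorem \ref{fields}}

\begin{proof}[Proof of Proposition \ref{perline}]
Let $(x,w)\in\Pi$ and $(x_\eps,w_\eps)=\Delta_{\eps,f}(x,w)$. By the definition of
$\Delta_{\eps,f}$, the ray $(x_\eps,w_\eps)$ travels a signed distance $a$ from
$x_\eps$ to a point $y\in\gamma_{\eps,f}$ and is reflected there. After a further
signed distance $b$ it arrives at $x$ with velocity $w-\rho\nu$. All these data
are smooth in $(\eps,x,w)$. For $\eps=0$ we have $a=b=0$ and $x_\eps=y=x$.
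Denoting the derivative at $\eps=0$ by a dot, we get
\[
\dot y=\dot x_\eps+\dot a\,(w+\rho\nu)=-\dot b\,(w-\rho\nu).
\]
Here $\langle\dot y,\nu\rangle=f(x)$, and $\dot x_\eps$ is tangent to $\gamma$.
Comparing normal and tangential components yields
\[
\dot a=\dot b=f/\rho,\qquad \dot x_\eps=-2fw/\rho,\qquad
\alpha(v_f)=-2f|w|^2/\rho .
\]
Now fix $\eps$, vary $(x,w)$, and apply the first variation formula for length to
the two segments. The terms at $y$ cancel by the reflection law, so
\[
d(a+b)=\langle w,dx\rangle-\langle w_\eps,dx_\eps\rangle
=\alpha-\Delta_{\eps,f}^*\alpha .
\]
Differentiating at $\eps=0$ gives $\mathcal L_{v_f}\alpha=-d(2f/\rho)$. By
Cartan's formula,
\[
i_{v_f}\omega=\mathcal L_{v_f}\alpha-d(\alpha(v_f))
=-d\big(2f(1-|w|^2)/\rho\big)=-d(2f\rho). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
The map $H\mapsto X_H|_\Pi$ is a continuous homomorphism of Lie algebras, and it
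sends $2f\rho$ to $v_f$. Near any compact subset of $\Pi$, a smooth function on
$\Pi$ agrees with a smooth function on $T_{<1}\gamma$. It remains to apply
Theorem \ref{poisson}.
\end{proof}

\section{From vector fields to maps. Proof of Theorems \ref{maps}, \ref{curves}
and Corollary \ref{close}}

\subsection{Euler's method}

\begin{lemma}\label{euler}
Let $v_t$, $t\in[0,1]$, be a smooth family of vector fields on a connected
manifold $Z$, and let $\varphi_t$ be its local flow, $\varphi_0=\Id$. Let
$\Phi_{t,\eps}$ be local maps with
\[
\Phi_{t,\eps}=\Id+\eps v_t+o(\eps),\qquad \eps\to0^+ .
\]
This means that on every compact subset of a chart the maps are defined for small
$\eps$ and $(\Phi_{t,\eps}-\Id)/\eps\to v_t$ with all space derivatives, uniformly
in $t$. Then
\[
\Phi_{\frac{N-1}N,\frac1N}\circ\dots\circ\Phi_{\frac1N,\frac1N}\circ
\Phi_{0,\frac1N}\to\varphi_1\qquad\text{as } N\to\infty .
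\]
\end{lemma}

\begin{proof}
Fix a complete Riemannian metric on $Z$, a compact set $K$ in the domain of
$\varphi_1$, and a compact neighborhood $K'$ of $\bigcup_t\varphi_t(K)$. For large
$N$, the flow map from time $j/N$ to time $(j+1)/N$ is $e^{C/N}$-Lipschitz on
$K'$, and it differs there from $\Phi_{j/N,1/N}$ by at most $\eta_N/N$. Here $C$
and $\eta_N$ do not depend on $j$, $C$ does not depend on $N$, and $\eta_N\to0$.

For $z\in K$, let $d_j$ be the distance between $\varphi_{j/N}(z)$ and the image
of $z$ under the first $j$ factors. As long as these images stay in $K'$,
\[
d_0=0,\qquad d_{j+1}\le e^{C/N}d_j+\eta_N/N,
\qquad\text{and so}\quad d_{j+1}\le e^C\eta_N .
\]
By induction, for large $N$ they never leave $K'$. So the compositions are defined
on $K$ and converge uniformly there.

The tangent maps $d\Phi_{t,\eps}$ satisfy the hypothesis of the lemma on $TZ$, for
the field $(v_t(z),Dv_t(z)\xi)$, whose flow is $d\varphi_t$. By the chain rule,
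the uniform convergence just proved, applied on $TZ$, gives convergence of first
derivatives. Iterating this remark gives all derivatives.
\end{proof}

\subsection{Hamiltonian maps. Proof of Theorem \ref{maps}
and Corollary \ref{close}}

A local map belongs to $\Sb$ exactly when, on every compact subset of its domain
and for every $r$, it can be $C^r$-approximated by elements of $\mathcal S$.
Hence $\Sb$ is stable under restriction, composition and passage to limits. Write
$g_v^t$ for the local flow of a vector field $v$.

\begin{proposition}\label{flows}
For every Hamiltonian field $v$ on $\Pi$ and every $t\in\R$ one has
$g_v^t\in\Sb$.
\end{proposition}

\begin{proof}
Let $\mathfrak L$ be the set of fields $v$ on $\Pi$ such that $g_v^t\in\Sb$ for
all $t\in\R$. It is stable under multiplication by real numbers. It is closed,
because flows depend continuously on fields. For fixed $t\in\R$,
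$f\in C_c^\infty(\gamma)$ and $u,v\in\mathfrak L$, Taylor's formula gives
\begin{align*}
\Delta_{\eps,tf}&=\Id+\eps t\,v_f+O(\eps^2),\\
g_u^{\eps t}\circ g_v^{\eps t}&=\Id+\eps t\,(u+v)+O(\eps^2),\\
g_v^{-\sqrt\eps}\circ g_u^{-t\sqrt\eps}\circ g_v^{\sqrt\eps}\circ
g_u^{t\sqrt\eps}&=\Id+\eps t\,[u,v]+O(\eps^{3/2}),
\end{align*}
with all space derivatives on compact sets. The left-hand sides lie in $\Sb$ for
small $\eps>0$; for the first one it suffices that $\eps\le\delta(tf)$. By
Lemma \ref{euler}, the time-one maps of $tv_f$, $t(u+v)$ and $t[u,v]$ lie in
$\Sb$. Thus $\mathfrak L$ is a closed Lie algebra containing the fields $v_f$,
and Theorem \ref{fields} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Let $\varphi:V\to\Pi$ be $\Pi$-Hamiltonian, with isotopy $\varphi_t$ and
Hamiltonians $H_t$ on $V_t$. Normalize $H_t\circ\varphi_t$ to vanish at a fixed
point of each component of $V$. Then $H_t$ is smooth jointly in $t$ and the point.

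Given a compact set $K\subset V$, choose $\chi\in C_c^\infty(V)$ equal to $1$ near
$K$. The functions $(\chi\circ\varphi_t^{-1})H_t$, extended by zero, form a smooth
family on $\Pi$. Let $v_t$ be their Hamiltonian fields. The time-one map of the
family $v_t$ coincides with $\varphi$ near $K$. It belongs to $\Sb$, by
Proposition \ref{flows} and Lemma \ref{euler} with
$\Phi_{t,\eps}=g_{v_t}^\eps$. Since $K$ is arbitrary, $\varphi\in\Sb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{close}]
For each $f\in C_c^\infty(\gamma)$ choose $\delta(f)>0$ so small that
$\gamma_{\eps,f}$ is $\eta$-close to $\gamma$ in $C^k$ whenever
$0\le\eps\le\delta(f)$. Then apply Theorem \ref{maps}.
\end{proof}

\subsection{Case of curves. Proof of Theorem \ref{curves}}

On a simply connected domain every symplectic field is Hamiltonian. This proves
the assertion on vector fields.

Let $\varphi:V\to\Pi$ be a symplectic embedding of a simply connected domain.
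Such a domain is exhausted by smooth closed discs $D$. By Theorem \ref{maps} and
Corollary \ref{close}, it suffices to show that $\varphi$ is $\Pi$-Hamiltonian on
the interior of each $D$.

We use the disc theorem \cite[Chapter 8, Theorem 3.1]{hir}: two
orientation-preserving embeddings of a closed disc into a connected oriented
surface without boundary differ by a compactly supported ambient isotopy. It gives
a compactly supported isotopy $\psi_t$ of $\Pi$ with $\psi_0=\Id$ and
$\psi_1=\varphi$ on $D$. The form $\psi_1^*\alpha-\alpha$ is closed on $D$, so it
equals $dh$ on $D$ for some $h\in C_c^\infty(\Pi)$. For $s,t\in[0,1]$ put
\[
\beta_t=\psi_t^*\alpha-\alpha-t\,dh,\qquad
\omega_{s,t}=\omega+s\,d\beta_t=(1-s)\omega+s\,\psi_t^*\omega .
\]
The forms $\omega_{s,t}$ are area forms, since $\dim\Pi=2$. Define compactly
supported fields $Y_{s,t}$ by $i_{Y_{s,t}}\omega_{s,t}=-\beta_t$. For fixed $t$,
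let $\sigma_t$ be their flow from $s=0$ to $s=1$. Since
$\p_s\omega_{s,t}+\mathcal L_{Y_{s,t}}\omega_{s,t}=0$, we have
$\sigma_t^*\psi_t^*\omega=\omega$.

Moreover, $\beta_0=0$, and $\beta_1$ vanishes on $D$. So $\sigma_0=\Id$, and
$\sigma_1=\Id$ on $D$. Thus $\psi_t\circ\sigma_t$, restricted to the interior of
$D$, is a symplectic isotopy from $\Id$ to $\varphi$. Its velocity fields are
defined on simply connected domains, and hence are Hamiltonian. \qed

\section{Complement: the Lie algebra before taking the closure}

All the density statements are now proved. We add that \eqref{key} also yields
the explicit algebras found in \cite[Theorems 1.20--1.22]{gl}.

Let $\gamma$ be a connected Riemannian manifold, and let $\mathfrak H$ be the Lie
algebra generated by all $f\rho$, $f\in C^\infty(\gamma)$. Let $\Lambda_k$ consist
of the functions $P\rho^{1-k}$, where $P$ is smooth on $T\gamma$ and is a
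homogeneous polynomial of degree $k$ on each fiber. Put
$\Lambda=\bigoplus_{k\ge0}\Lambda_k$. If $n=1$, let $x$ be arc length and put
$F_k=w^k\rho^{1-k}$.

\begin{theorem}
If $n\ge2$ or $\gamma$ is an interval, then $\mathfrak H=\Lambda$. If $\gamma$ is
a circle, then $\mathfrak H$ is spanned by $\Lambda_1$, the spaces $\Lambda_{2j}$
with $j\ge0$, the functions $h(x)F_k$ with $\int_\gamma h\,dx=0$, and the
functions
\[
\tfrac12\p_w(F_0F_{2j})=jF_{2j-1}+(j-1)F_{2j+1},\qquad j\ge2 .
\]
\end{theorem}

\begin{proof}
The Leibniz rule and the formula $\{P,\rho\}=-\{P,|w|^2\}/(2\rho)$ give
$\{\Lambda_k,\Lambda_m\}\subset\Lambda_{k+m-1}+\Lambda_{k+m+1}$, where
$\Lambda_{-1}=0$. Hence $\mathfrak H\subset\Lambda$.

Realize $T\gamma$ isometrically as a subbundle of $\gamma\times\R^d$. Let $w_i$
now denote the components of $w$ in $\R^d$, and $\p_i$ the fiber derivative along
the orthogonal projection to $T\gamma$ of the $i$-th basis vector. Put
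$E=\{F:C^\infty(\gamma)F\subset\mathfrak H\}$. For $F,G\in E$ and
$a,f\in C^\infty(\gamma)$, identity \eqref{key} gives $a\{FG,f\}\in\mathfrak H$.
This is the fiber derivative of $FG$ along $a\nabla f$. By Whitney's embedding
theorem every vector field is a finite sum of fields $a\nabla f$, so $E$ satisfies
\eqref{rule}.

As before, $\rho,w_i\in E$, so $\Lambda_0,\Lambda_1\subset E$. For $P$ of degree
$k$,
\[
\p_i(w_jP\rho^{1-k})\equiv(k-1)\,w_iw_jP\rho^{-1-k}\pmod{\Lambda_k}.
\]
Therefore $\Lambda_k\subset E$ implies $\Lambda_{k+2}\subset E$ whenever $k\ne1$.
In particular, all $\Lambda_{2j}$ lie in $E$.

Let $n\ge2$. It remains to show that $\Lambda_3\subset E$. For cubic $P$ we have
$w_jP\rho^{-2}\in\Lambda_0\cdot\Lambda_4$, so $E$ contains
\[
\p_i(w_jP\rho^{-2})-\p_j(w_iP\rho^{-2})=\rho^{-2}R_{ij}P,
\qquad R_{ij}=w_j\p_i-w_i\p_j .
\]
On each fiber, $\sum_{i<j}R_{ij}^2$ is the Laplacian of the unit sphere. The
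sphere is connected, so this operator is injective, and hence invertible, on cubic
forms. Thus every cubic is a sum of terms $R_{ij}P$, and $\Lambda_3\subset E$.

Let $n=1$. Then $\mathfrak H$ contains $\{hF_{2j},\rho\}=h'F_{2j+1}$ for every
$h(x)$, which settles the interval. For the circle, this formula and \eqref{rule}
show that all the listed functions lie in $\mathfrak H$. Conversely, the mean over
$x$ of
\[
\{fF_k,gF_m\}=fg'\,F_m\p_wF_k-f'g\,F_k\p_wF_m
\]
is a multiple of $\p_w(F_kF_m)=\p_w(F_0F_{k+m})$, by integration by parts. The
latter function lies in the sum of the $\Lambda_{2j}$ if $k+m$ is odd, lies in
$\Lambda_1$ if $k+m\in\{0,2\}$, and is on the list otherwise. So the span of the
list contains $\Lambda_0+\{\Lambda,\Lambda\}$, and hence $\mathfrak H$.
\end{proof}

\end{document}
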